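\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{rem}[lemm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random characteristics and second class particles]{Random characteristics and the law of a\\ second class particle without concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit law, in the Euler scaling, of a single second class particle in a totally asymmetric misanthrope process whose flux need not be concave, for initial profiles with a piecewise regular entropy solution. For every non-concave flux in this class, the law of large numbers fails for some smooth profile: the particle is captured by a shock and then released at a random time, at an explicit rate. The method is to compare the process with its own translates in space and time. For any profile of bounded variation, this controls small perturbations by backward random paths along which the density and the flux are martingales. No last-passage description is needed.
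\end{abstract}

\maketitle

\section{Introduction}

On a macroscopic scale, the density of an attractive particle system is the entropy solution of a conservation law $u_t+f(u)_x=0$. A second class particle is the smallest possible perturbation of the system, and one expects it to move along the characteristics and shocks of this equation. This was proved by Ferrari \cite{Fe} for step profiles in the exclusion process, by Rezakhanlou \cite{Re95} for general profiles in exclusion and zero range processes, and by Sepp\"al\"ainen \cite{Se01} for $K$-exclusion. The results for general profiles rest on the Hopf--Lax formula, and so on the concavity of $f$.

In this picture a random limit comes from a discontinuity of the initial profile that opens into a rarefaction fan. Ferrari and Kipnis \cite{FK} found the limit law for the totally asymmetric exclusion process (TASEP) with product initial data. Cator and Pimentel \cite{CP} used Busemann functions to find it for arbitrary configurations with a fan, and raised the question of going beyond the solvable models. Later work has given almost sure convergence for the partially asymmetric process \cite{ACG} and the extension of their formula to that process \cite{BD}. Bal\'azs and Nagy \cite{BN} treated general attractive systems, including those with a non-concave flux, for a step profile with the particle placed at the step. As far as we know, the case of a general profile and a non-concave flux has remained open.

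In this paper we show that this case contains a second source of randomness, and we compute the resulting law. When $f$ has an inflection point, a shock can move at exactly the characteristic speed of one of its sides, and characteristics then leave it tangentially \cite{Da}. A second class particle in such a shock escapes at a random time. If $u_e$ is the density on the emitting side and $u_o$ the density on the opposite side, the rate is
\begin{equation}\label{rate}
\frac{|du_e(s)|}{|u_o(s)-u_e(s)|}\,.
\end{equation}

Here is the idea, in heuristic form. Write $u=U_x$, so that $U_t+f(U_x)=0$. A small perturbation $\varphi$ of $U(\cdot,0)$ should change $U(x,t)$ by $\E\varphi(Y_0)$, for some random path $Y$ running backward from $(x,t)$. Two perturbations are known for free: translation in space gives $u$, and translation in time gives $-f(u)$. Hence $u$ and $f(u)$ should both be martingales along $Y$. For strictly concave $f$ this forces $u$ to be constant along $Y$. On the emitting side of a shock, however, $u_e$ drifts, and the drift has to be compensated by jumps to $u_o$. This gives \eqref{rate}. To pass from such perturbations to a single particle we must work at scale $\sqrt N$, where $N$ is the scaling parameter, because larger changes of the initial measure are singular.

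The use of a translation goes back to \cite{FK,BN}, and the comparison of one particle with a cloud of particles to \cite{Re95}. The two martingales are the counterpart of identities in Evans' adjoint method for non-convex Hamilton--Jacobi equations \cite{Ev}. Our concentration estimate uses Talagrand's inequality and the averaging device of Benjamini, Kalai and Schramm \cite{BKS}.

\medskip
\paragraph{\bf Overview} Section \ref{results} states Theorems \ref{main}, \ref{smooth} and \ref{general}. Section \ref{proofs} proves Theorem \ref{general} and deduces Theorem \ref{main}. In Section \ref{computing} we compute the limit law for a family of smooth profiles, which proves Theorem \ref{smooth}.

\section{Main Results}\label{results}

\subsection{Second class particles in the misanthrope process}
Fix $K\ge1$. In a configuration $\eta\in\{0,\dots,K\}^\Z$, a particle jumps from $x$ to $x+1$ at rate $b(\eta(x),\eta(x+1))$. We assume that $b(m,n)$ is nondecreasing in $m$, nonincreasing in $n$, and positive exactly when $m\geq1$ and $n\le K-1$. We normalize $b(K,0)=1$. We also assume, as in \cite{Co}, that there are product invariant measures with marginals $\nu_\rho(n)\propto w_n\lambda^n$, where all $w_n>0$ and $\rho\in(0,K)$ is the mean. The flux
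$$f(\rho)=\sum_{m,n}b(m,n)\nu_\rho(m)\nu_\rho(n)$$
is real analytic and positive, and tends to $0$ at both ends of $(0,K)$. So on a compact subinterval it has finitely many inflection points and meets any line finitely often. The case $K=1$ is TASEP. For $K=2$, $b(1,0)=b(2,1)=1/2$ and $b(1,1)<1/16$, the flux is not concave \cite{BNTT}.

The height function satisfies $h(x)-h(x-1)=\eta(x)$, and $h(x)$ decreases by one at each jump from $x$ to $x+1$. We interpolate it linearly. In the \emph{basic coupling}, each bond has a rate one Poisson clock with uniform marks, and at a ring every copy of the process jumps if the mark is below its rate. We use the hydrodynamic limit \cite{Re91,BGRS} in the following form.
\begin{itemize}
\item[(H)] If $L\to\infty$ and $L^{-1}h_0(Lx)\to U_0(x)$ locally uniformly in probability, then $L^{-1}h_{Lt}(Lx)\to U(x,t)$ in the same sense. Here $U(\cdot,t)=S_tU_0$ is the viscosity solution of $U_t+f(U_x)=0$, and $u=U_x$ is the entropy solution.
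\end{itemize}
(The references state this for densities. The form above follows by deleting the particles far to the left.)

Throughout, $u_0$ has finite total variation and takes values in a compact subset of $(0,K)$, and $U_0(y)=\int_0^yu_0$. Let the $\eta_0(i)$ be independent with laws $\nu_{u_0(i/N)}$, conditioned on $\eta_0(\lfloor Ny\rfloor)<K$. Add one particle at $\lfloor Ny\rfloor$ and couple the two processes. Their unique discrepancy $X^y_N(\cdot)$ is the second class particle.

Let $C(x,s)$ be the set of values $c$ between $u(x-,s)$ and $u(x+,s)$, inclusive, such that $(c,f(c))$ lies on the chord of $f$ between these two values. It is a finite set, and it is $\{u(x,s)\}$ at a point of continuity.

We call $u$ \emph{regular} on $[0,t]$ if there are times $0=t_0<\dots<t_n=t$ such that the following hold in each strip $t_{i-1}<s\le t_i$.
\begin{itemize}
\item[(R1)] Finitely many $C^1$ curves $\gamma$, the shocks, disjoint for $s<t_i$, cut the strip into regions. In each region $u$ is continuous and constant along characteristic lines. It extends continuously to the boundary of the region in the strip, with traces of locally bounded variation. Each $u(\cdot,s)$ takes every value finitely often.
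\item[(R2)] The two traces on a shock are distinct, and for $s<t_i$ they are the only points of $C(\gamma(s),s)$. At most two shocks meet at any point, and they do so with different speeds.
\item[(R3)] Each side of each shock is either \emph{absorbing} or \emph{emitting}. On an absorbing side, characteristics enter the shock transversally for $s<t_i$. On an emitting side, the trace $u_e$ satisfies $f'(u_e)=\gamma'$ and moves strictly monotonically towards the opposite trace $u_o$, and the forward tangent rays are characteristics of the adjacent region.
\end{itemize}
These conditions are modelled on the piecewise smooth structure that Dafermos \cite{Da} found for generic data when $f$ has one inflection point.

For a regular solution and a point $(x,t)$ not on a shock, define a path $Y=Y^{x,t}$, running backward in time from $Y_t=x$, by the following rules. We write $V$ for the value of $u$ on the side where $Y$ lies.
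\begin{enumerate}
\item Inside a region, $Y$ follows the characteristic line. It leaves an absorbing side at once, along the characteristic.
\item On an emitting side, $Y$ follows the shock, and it switches to the opposite side at rate \eqref{rate}.
\item At time $t_i$, at most three regions of the strip below touch $(Y_{t_i},t_i)$. One of them is chosen, with the unique probabilities that preserve the mean of $(V,f(V))$.
\end{enumerate}
That these rules define a process is part of Proposition \ref{unique}.

\begin{theo}\label{main}
Let $u$ be regular on $[0,t]$. If $(x,t)$ is not on a shock and $\P(Y^{x,t}_0=y)=0$, then
\begin{equation}\label{law}
\lim_{N\to\infty}\P\left(X^y_N(Nt)\le Nx\right)=\P\left(Y_0^{x,t}\ge y\right).
\end{equation}
In particular, $X^y_N(Nt)/N$ converges in distribution for all $y$ outside a countable set.
\end{theo}

If $f$ is concave, then $Y$ is the classical backward characteristic and the limit is deterministic. In every other case there is a new phenomenon.

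\begin{theo}\label{smooth}
Suppose that $f$ is not concave. There are a $C^\infty$ profile $u_0$, a time $t$ and an interval of starting points $y$ for which $X_N^y(Nt)/N$ converges in distribution to a non-degenerate law. This law has one atom, at a shock, and an absolutely continuous part. It is given by \eqref{explicit}.
\end{theo}

\subsection{Perturbations of the height function}
The next result requires no regularity. Let $U$ be differentiable at $(x,t)$, with $t>0$ and $v=U_x(x,t)$. A \emph{random characteristic} from $(x,t)$ is a pair $(Y,V)$ such that:
\begin{itemize}
\item $(Y_s)_{0\le s\le t}$ is a random $2$-Lipschitz path with $Y_t=x$;
\item $V_s$ is defined for $s$ in a fixed dense subset of $(0,t)$, and $V_s\in C(Y_s,s)$ almost surely;
\item as $s$ decreases, $(V_s,f(V_s))$ is a martingale with mean $(v,f(v))$, in the filtration generated by $(Y,V)$.
\end{itemize}
Let $\cC$ be the set of their laws.

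\begin{theo}\label{general}
The set $\cC$ is not empty, and the following hold.

\noindent{\rm(a)} Let $h,\tilde h$ be coupled processes with deterministic initial heights such that
$$\frac{h_0(Ny)-NU_0(y)}{\sqrt N}\to\varphi(y),\qquad \frac{\tilde h_0(Ny)-NU_0(y)}{\sqrt N}\to\tilde\varphi(y)$$
locally uniformly, with continuous limits. Put $\psi=\tilde\varphi-\varphi$. For each $\eps>0$, with probability tending to one,
$$\inf_\cC\E\psi(Y_0)-\eps\le\frac{\tilde h_{Nt}(Nx)-h_{Nt}(Nx)}{\sqrt N}\le\sup_\cC\E\psi(Y_0)+\eps\,.$$

\noindent{\rm(b)} For each $y$ and $\eps>0$, every limit point of $\P(X_N^y(Nt)\le Nx)$ lies between $\inf_\cC\P(Y_0\ge y+\eps)$ and $\sup_\cC\P(Y_0\ge y-\eps)$.
\end{theo}

\begin{prop}\label{unique}
If $u$ is regular on $[0,t]$ and $(x,t)$ is not on a shock, then $Y$ has the same law for all elements of $\cC$, and this law is given by rules {\rm(1)--(3)}.
\end{prop}

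\begin{rem}{\rm
For product initial data with $h_0(0)=0$, the initial height fluctuations converge to a time-changed Brownian motion $B$. For regular $u$, part (a) and Lemma \ref{conc} then show that $h_{Nt}(Nx)$, centered by a constant and divided by $\sqrt N$, converges in law to $\int B(y)\,\P(Y^{x,t}_0\in dy)$. In the concave and convex models of \cite{Re02,Se02}, the limit is the value of $B$ at one point.}
\end{rem}

\section{Proof of the Theorems}\label{proofs}

We write $\ell_c(x,t)=cx-f(c)t$. An event is \emph{overwhelming} if it has probability $1-O(N^{-10})$.

\subsection{The basic coupling}
Let $D$ be the difference of two coupled height functions, and let $m\in\Z+\frac12$. A site $x$ is a \emph{rise} of $D$ at level $m$ if $D(x-1)<m<D(x)$, and a \emph{fall} if $D(x-1)>m>D(x)$. The \emph{drawdown} of $D$ on an interval is the maximum of $D(x)-D(x')$ over $x\le x'$ in it.

By the \emph{light cone} we mean the range of nearest neighbor paths that cross a bond only when its clock rings. In a space-time region of size $O(N)$, it is overwhelming that all such paths move at most $2\tau+(\log N)^2$ in time $\tau$.

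\begin{lemm}\label{basic}
The maximum of $D$, the maximum of $-D$ and the drawdown of $D$ on an interval are bounded by the same quantities at any earlier time on its backward light cone. A rise (fall) can be traced backward in time by a path, of the above type, of rises (falls) at the same level.
\end{lemm}
\begin{proof}
Suppose that a ring lowers $D(x)$. Then the first process has a larger jump rate than the second, so by monotonicity of $b$ either $D(x-1)<D(x)$ or $D(x+1)<D(x)$ before the ring. Similarly, $D(x)$ increases only if a neighbor is larger. Thus the new value of $D(x)$ always lies between its old value and the value at a neighbor. Each assertion follows, ring by ring.
\end{proof}

Let $\xi^w$ be the stationary process with density $w$, and $H^w$ its height. We couple these so that $\xi^w$ increases with $w$. If $w'\le w$, then
\begin{equation}\label{nocross}
\text{a traced rise of $h-H^w$ and a traced fall of $h-H^{w'}$ never cross.}
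\end{equation}
Indeed, $\eta-\xi^w\ge1$ at the first and $\eta-\xi^w\le-1$ at the second, and a ring changes $\eta-\xi^w$ at a site by at most one.

\subsection{Concentration}
For deterministic $h_0$,
\begin{equation}\label{bern}
\P\left(|h_t(x)-\E h_t(x)|\ge\lambda\right)\le2\exp\left(-\lambda^2/(2t+2\lambda)\right).
\end{equation}
To see this, put $\Psi_r(h)=\E[h_r(x)\mid h_0=h]$. If bond $y$ has rate $b_y>0$, then $q_y=\Psi_r(h)-\Psi_r(h-\one_{\{y\}})$ lies in $[0,1]$ by Lemma \ref{basic}. The backward equation gives $\sum_yb_yq_y=-\partial_r\Psi_r(h)\le1$. So the martingale $\Psi_{t-s}(h_s)$ has jumps at most $1$ and bracket at most $t$, and Bernstein's inequality applies. We need to improve on this slightly.

\begin{lemm}\label{conc}
Fix $\delta,A>0$. Let $h_0=\lfloor H\rfloor$, where $H$ has slopes in $[\delta,K-\delta]$. Uniformly in $H$, $x$ and $t\le AN$,
$$\E|h_t(x)-\E h_t(x)|=o(\sqrt N).$$
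\end{lemm}
\begin{proof}
Put $M=\lfloor N^{1/4}\rfloor$, $\Theta=N^{1/3}$ and $T=(A+1)N$. Let $0=b_0<b_1<\dots<b_d=1$ be the values of $b$.

\emph{Step 1: heights keep moving.} For each $y$, the following is overwhelming:
\begin{equation}\label{move}
h(y)\text{ drops by at least $(K+1)M$ in every interval of length $\Theta$ in }[0,2T].
\end{equation}
Put $n=\lceil(\log N)^3\rceil$. With overwhelming probability, the drawdown of $h_0-H_0^{\delta/2}$ within distance $10T$ of $y$ is at most $(\log N)^2$. Also, $\xi^{\delta/2}$ has at least $\delta n/4$ particles in $[y-n,y)$ at all times up to $2T$. By Lemma \ref{basic}, $\eta$ always has a particle there. In the same way it always has a site in $(y,y+n]$ that is not full. So one of the $2n$ bonds in between always has rate at least $b_1$, and together they carry at least $b_1\Theta/4$ jumps in every interval of length $\Theta$. The numbers of jumps across two of these bonds differ by at most $2Kn$, and \eqref{move} follows.

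\emph{Step 2: a second construction.} Take independent standard exponentials $\omega_i$, indexed by $i=(y,j,k)\in\Z^2\times\{1,\dots,d\}$, and put $e_i=b_k-b_{k-1}$. Clock $i$ starts as soon as $h(y)=j$ and bond $y$ has rate at least $b_k$. It rings $\omega_i/e_i$ later. The first ring among the clocks $(y,j,\cdot)$ lowers $h(y)$ to $j-1$. While $h(y)=j$ the rate of bond $y$ can only increase, so this process has the right law. Almost surely infinitely many sites on either side do not move before time $2T$, so the system splits into finite pieces.

Let $\tau(y,j)$ be the first time that $h(y)<j$. By induction over the jumps, $\tau(y,j)$ is nondecreasing in $h_0$, and it is nondecreasing and $e_i^{-1}$-Lipschitz in $\omega_i$. Consider the clock that rings at $\tau(x,j)$, the clock whose ring started it, and so on back to time $0$. This gives a chain $\Gamma$ of clocks whose running times tile $[0,\tau(x,j)]$. For $F=\tau(x,j)\wedge T$ we have almost surely
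$$\partial F/\partial\omega_i=e_i^{-1}\one\{i\in\Gamma,\ F<T\}.$$
Put $a_i=\E[\omega_i\,\partial F/\partial\omega_i]$, so that $\sum_i a_i\le T$. Consider an $M\times M$ box of pairs $(y,j')$. When the first of its columns enters it, all its columns are less than $(K+1)M$ above its bottom. By \eqref{move} they all leave it within time $\Theta$. Hence the sum of the $a_i$ over the box is at most $\Theta+1$.

\emph{Step 3: averaging.} For $0\le z,z'<M$, let $F_{z,z'}$ be $F$ evaluated at the array $(\omega_{y+z,j'-z',k})$. It is the truncated time $\tau(x+z,j-z')$ for the original array and the initial height $h_0(\cdot-z)-z'\le h_0$. By monotonicity and \eqref{move}, $F_{z,z'}\le F+\Theta$ with overwhelming probability. Since $F_{z,z'}$ and $F$ have the same law, $\E|F_{z,z'}-F|\le2\Theta+2$. So the average $\bar F$ of the $F_{z,z'}$ satisfies $\E|\bar F-F|=o(\sqrt N)$. The corresponding averages $\bar a_i$ satisfy $\sum\bar a_i\le T$ and $\bar a_i\le CN^{-1/6}$.

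Write $\omega_i=|G_i|^2/2$ with $G_i$ standard Gaussian in $\R^2$, and let $\nabla_i$ be the gradient in $G_i$. Then $\|\nabla_iF\|_2^2\le Ca_i$. Splitting according to whether $\omega_i\le\sqrt{a_i}$ gives $\|\nabla_iF\|_1\le Ca_i^{3/4}$. By Jensen's inequality the same bounds hold for $\bar F$ and $\bar a_i$. Talagrand's inequality for Gaussian measures \cite[Corollary 3]{CL} states that
$$\operatorname{Var}\bar F\le C\sum_i\frac{\|\nabla_i\bar F\|_2^2}{1+\log(\|\nabla_i\bar F\|_2/\|\nabla_i\bar F\|_1)}\,.$$
For any $R\ge2$ it implies
$$\operatorname{Var}\bar F\le C\sum_i\Big(R^2\|\nabla_i\bar F\|_1^2+\frac{\|\nabla_i\bar F\|_2^2}{\log R}\Big),$$
and this form extends to infinitely many variables by conditioning. With $R=N^{1/48}$ we get $\operatorname{Var}\bar F\le CN/\log N$. Thus $\E|F-\E F|=o(\sqrt N)$.

\emph{Step 4: back to heights.} Let $j$ be a median of $h_t(x)$. The events $\tau(x,j+1)\le t$ and $\tau(x,j)>t$ each have probability at least $1/2$. So, with probability tending to one, $\tau(x,j+1)\le t+\eps\sqrt N$ and $\tau(x,j)>t-\eps\sqrt N$. Jumps occur at rate at most one, hence $h_t(x)-j=o(\sqrt N)$ in probability. Uniform integrability comes from \eqref{bern}.
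\end{proof}

\subsection{Comparison with translates}
By Lemma \ref{basic}, changing the initial height by at most $\eps\sqrt N$ in the light cone changes $h_{Nt}(Nx)$ by at most $\eps\sqrt N$. So in Theorem \ref{general}(a) we may assume that $\varphi,\tilde\varphi$ are smooth with compactly supported derivatives, and that $h_0=\lfloor H\rfloor$ and $\tilde h_0=\lfloor\tilde H\rfloor$, where
$$H(Ny)=NU_0(y)+\sqrt N\varphi(y),\qquad\tilde H(Ny)=NU_0(y)+\sqrt N\tilde\varphi(y).$$
By Lemma \ref{conc}, it is enough to study the means $g(x,\tau)=\E h_\tau(x)$ and $\tilde g(x,\tau)=\E\tilde h_\tau(x)$. They are uniformly Lipschitz, and $|\tilde g-g|\le C\sqrt N$. For $P=(p,q)\in\R^2$, with $q^\pm$ the positive and negative parts of $q$, put
$$Z^P(x,\tau)=N^{-1/2}\left[\tilde g(x,\tau+q^-\sqrt N)-g(x+p\sqrt N,\tau+q^+\sqrt N)\right].$$

\begin{lemm}\label{compare}
For $0\le\sigma_N\le\tau_N=O(N)$ and $x_N=O(N)$,
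$$Z^P(x_N,\tau_N)\le\max\left\{Z^P(y,\sigma_N):|y-x_N|\le2(\tau_N-\sigma_N)+\sqrt N\right\}+o(1).$$
\end{lemm}
\begin{proof}
Put $H_1=S_{q^-\sqrt N}\tilde H$ and $H_2=(S_{q^+\sqrt N}H)(\cdot+p\sqrt N)$. Let $H_3$ have derivative $\max(H_1',H_2')$, with $H_3(0)=H_1(0)$. Let $h^i$ be coupled processes started from $\lfloor H_i\rfloor$. Lemma \ref{conc} applies to all three.

By (H) with $L=\sqrt N$ and the compactness of Lipschitz functions, $g(\cdot,q^+\sqrt N)=S_{q^+\sqrt N}H+o(\sqrt N)$ uniformly. By \eqref{bern}, with overwhelming probability the same holds for $h_{q^+\sqrt N}$ on any window of length $O(N)$. The same is true for $\tilde h$ and $q^-$. The Markov property and Lemma \ref{basic} now give
\begin{equation}\label{mean}
\E\left[h^1_\tau(y)-h^2_\tau(y)\right]=\sqrt N\,Z^P(y,\tau)+o(\sqrt N),
\end{equation}
uniformly for $y,\tau=O(N)$.

The derivatives of $H$ and $\tilde H$ have uniformly bounded variation. Entropy solutions with such data are Lipschitz in time with values in $L^1$, so $\|H_1'-H_2'\|_{L^1}=O(\sqrt N)$. Thus, for $i=1,2$, the difference $h^3-h^i$ is bounded by $C\sqrt N$ and has drawdown at most $2$. This holds at time $0$, and so at all times, and it also holds for the mean of the difference. At a given time, cut $\Z$ into $O(1/\eps)$ intervals on which this mean varies by at most $\eps\sqrt N$. Applying Lemma \ref{conc} at the endpoints shows that $h^3-h^i$ is within $o(\sqrt N)$ of its mean in probability, \emph{uniformly in space} on windows of length $O(N)$. Hence so is $h^1-h^2$. Now apply Lemma \ref{basic} to $h^1-h^2$ between times $\sigma_N$ and $\tau_N$, and use \eqref{mean}.
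\end{proof}

\subsection{The mean height near a shock}
Call a point $z=(x,s)$, $s>0$, \emph{simple} if $\rho^{-1}(U(z+\rho\,\cdot)-U(z))$ converges locally uniformly as $\rho\downarrow0$ to a solution $\Lambda$ of one of the forms
$$\min(\ell_\alpha,\ell_\beta)\ \text{ with }\alpha\ge\beta,\qquad\max(\ell_\alpha,\ell_\beta)\ \text{ with }\alpha<\beta.$$
Then $\alpha=u(x-,s)$ and $\beta=u(x+,s)$. Call a time simple if all its points are simple. Since $u$ is locally of bounded variation in the plane, every point outside a set of zero length is a point of approximate continuity or an approximate jump point \cite[Theorem 3.78]{AFP}. Such points are simple, so almost every time is simple.

We treat $\alpha\ge\beta$; the other case is the same with the orders reversed. If $\alpha>\beta$, let $\sigma$ be the shock speed, and let $m(w)$ be the height of the chord above $f$ at $w\in[\beta,\alpha]$. The entropy condition says that $m\ge0$, and $m$ vanishes exactly on $C(x,s)$.

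Let $x_N=Nx+o(N)$ and $\tau_N=Ns+o(N)$. A \emph{blow-up} of $g$ at $(x_N,\tau_N)$ is a subsequential limit of
$$N^{-1/2}\left[g\left((x_N,\tau_N)+\sqrt N\,\cdot\right)-g(x_N,\tau_N)\right].$$
By Lemma \ref{conc} it is also the limit in probability of the rescaled random heights. By (H) it is therefore a viscosity solution. The next two lemmas hold equally for $\tilde g$.

\begin{lemm}\label{mono}
Let $z=(x,s)$ be simple, with $\alpha\ge\beta$, and let $\tau_N=Ns+o(N)$. Let $I_N$ lie to the left of $I_N'$, both being intervals of length of order $\sqrt N$ at distance $o(N)$ from $Nx$. If the mean slopes of $g(\cdot,\tau_N)$ over them converge to $c$ and $c'$, then $\alpha\ge c\ge c'\ge\beta$.
\end{lemm}
\begin{proof}
Let $L/N\to0$ so slowly that $\sqrt N$ and all the offsets above are $o(L)$, and that $h$, rescaled by $L$ around $Nz$, converges to $\Lambda$ in probability. The rescaled $H^w$ converges to $\ell_w$. Along a subsequence we may take the convergence to be almost sure for the finitely many $w$ used below. A traced rise or fall of $h-H^w$ then stays asymptotically on a level set of $\Lambda-\ell_w$. We claim that, in any compact part of the rescaled plane, the following hold for large $N$.
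\begin{itemize}
\item[(i)] $h-H^w$ has no rise if $w>\alpha$, and no fall if $w<\beta$. On a compact set off the shock line, the same is true with $\alpha$ and $\beta$ replaced by the local slope of $\Lambda$.
\item[(ii)] If $\beta<w'<w<\alpha$ and $m(w),m(w')>0$, then no fall of $h-H^{w'}$ lies to the left of a rise of $h-H^w$ at the same time.
\end{itemize}

For (i), suppose that rises of $h-H^w$, with $w>\alpha$, accumulate at a point $\zeta$. The function $\Lambda-\ell_w$ is strictly decreasing in space. Its level curves are piecewise linear, with speeds among the two numbers $(f(w)-f(a))/(w-a)$, $a\in\{\alpha,\beta\}$. Choose $w'\in(\alpha,w)$ for which both these numbers differ from both of those for $w$. Since $\Lambda-\ell_{w'}$ is also strictly decreasing, $h-H^{w'}$ has falls within $o(L)$ on both sides of our rise. Trace all three backward. Both falls converge to the level curve of $\Lambda-\ell_{w'}$ through $\zeta$, and by \eqref{nocross} they enclose the rise. So the two level curves through $\zeta$ coincide, which is impossible. Falls are treated symmetrically. Off the shock line, use the same argument over a short time.

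For (ii), by (i) the fall and the rise must accumulate at a common point of the shock line. One unit of time earlier, the maximum of $\Lambda-\ell_w$ is higher by $m(w)$. So the level set through that point consists of two points, one on each side of the shock. By (i), the traced rise is at the left one. Likewise the traced fall is strictly to the right of the shock. They have crossed, contrary to \eqref{nocross}.

Finally, the mean slopes of $h$ over $I_N,I_N'$ converge in probability to $c,c'$ by Lemma \ref{conc}, and those of $H^w$ converge to $w$. So $c,c'\in[\beta,\alpha]$ by (i), and $c\ge c'$ by (ii).
\end{proof}

In particular, every blow-up at a simple point with $\alpha\geq\beta$ is concave in space, with slopes in $[\beta,\alpha]$. If $\alpha=\beta$, it is $\ell_\alpha$. We now show that shocks are sharp at scale $\sqrt N$ at suitable times.

\begin{lemm}\label{sharp}
For each simple time $s$ there are times $\tau_N(s)=Ns+o(N)$ with the following property. For all $x$ and all $x_N=Nx+o(N)$, every blow-up of $g$ or $\tilde g$ at $(x_N,\tau_N(s))$ is, for nonnegative times, of the form
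$$\min_{c\in C'}(\ell_c+\kappa_c),\qquad\emptyset\ne C'\subset C(x,s).$$
The minimum is replaced by a maximum if $u(x-,s)<u(x+,s)$.
\end{lemm}
\begin{proof}
Fix a jump point $x$, with $\alpha>\beta$. Fix a component $(c_1,c_2)$ of $[\beta,\alpha]\setminus C(x,s)$ and a value $w$ in it. There are countably many pairs of a jump point and a component, so one scale $L$ as in the last proof serves them all. For $0\le\tau\le2L$ put
$$R(\tau)=m(w)\tau+\max_{|y-Nx-\sigma\tau|\le L}\left[g(y,Ns+\tau)-\ell_w(y,\tau)\right].$$
Convergence to $\Lambda$ gives $R(\tau)=R(0)+o(L)$, and the maximizer is within $o(L)$ of the center of the window.

A blow-up $G$ at a maximizer has slopes in $[\beta,\alpha]$, so $G\ge\Lambda$ at time $0$ and hence at all later times. Since $(\Lambda-\ell_w)(\sigma r,r)=-m(w)r$, it follows that
\begin{equation}\label{drift}
R(\tau+r\sqrt N)-R(\tau)\ge-o(\sqrt N),\quad\text{uniformly in }0\le\tau\le\tfrac32L,\ 0\le r\le1.
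\end{equation}
On the other hand, the average of $N^{-1/2}[R(\tau+\sqrt N)-R(\tau)]$ over $\tau\in[0,L]$ tends to $0$. So this increment tends to $0$ in measure. By a diagonal choice, we find $\tau_N(s)=Ns+\tau$ at which it tends to $0$ for every pair, and for both $g$ and $\tilde g$. By \eqref{drift}, at this time $R$ is constant up to $o(\sqrt N)$ over a duration $\sqrt N$.

A blow-up $G$ at a maximizer at time $\tau_N(s)$ therefore satisfies
$$G(y,r)-\ell_w(y,r)\le-m(w)r\qquad(y\in\R,\ 0\le r\le1).$$
Let $a\ge w\ge a'$ be the left and right slopes of $G(\cdot,0)$ at $0$. As $r\downarrow0$, $r^{-1}G(r\,\cdot,r)$ converges to the Riemann solution $\min_{a'\le c\le a}\ell_c(\cdot,1)$. The supremum of this solution minus $\ell_w(\cdot,1)$ is $f(w)-\hat f(w)$, where $\hat f$ is the concave envelope of $f$ on $[a',a]$. Thus $\hat f(w)\ge f(w)+m(w)$. Since $f$ lies below the chord and touches it only on $C(x,s)$, this forces $a'\le c_1$ and $a\ge c_2$.

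By Lemma \ref{mono}, all limiting slopes to the left of the maximizer are at least $c_2$, and all those to the right are at most $c_1$. This holds for each component. So any blow-up at $(x_N,\tau_N(s))$ is, at time $0$, concave with slopes in $C(x,s)$. The function in the statement is a travelling wave made of admissible shocks of the common speed $\sigma$. By uniqueness it is the solution with these initial data.
\end{proof}

\subsection{Proof of Theorem \ref{general}(a)}
Let $s$ be a simple time. Take a joint blow-up $(G,\tilde G)$ of $(g,\tilde g)$ at $(x_N,\tau_N(s))$, subtracting the same constant from both. For $c\in C(x,s)$ put $\kappa_c=\sup_y[G(y,0)-cy]$, using the infimum at an upward jump, and define $\tilde\kappa_c$ in the same way. As $\tilde G-G$ is bounded, these numbers are finite for the same set $C'$ of values $c$. Lemma \ref{sharp} and Legendre duality give
\begin{equation}\label{legendre}
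\sup_y\left[\tilde G(y,q^-)-G(y+p,q^+)\right]=\max_{c\in C'}\left[\tilde\kappa_c-\kappa_c-\ell_c(P)\right].
\end{equation}

Let $\cW_s$ be the closure of the set of all triples $(x,c,\tilde\kappa_c-\kappa_c)$ obtained in this way. Since $u(\cdot,s)$ has one-sided limits, every $(y,c,W)\in\cW_s$ satisfies $c\in C(y,s)$. Let $s<s'$ be simple and let $(y',c',W')\in\cW_{s'}$. Apply Lemma \ref{compare}, take a blow-up at the maximizing point, and use \eqref{legendre} at both times. This gives, for every $P\in\R^2$,
\begin{equation}\label{hull}
W'-\ell_{c'}(P)\le\max\left\{W-\ell_c(P):(y,c,W)\in\cW_s,\ |y-y'|\le2(s'-s)\right\}.
\end{equation}
(The inequality passes to the closure by compactness.)

The term $\ell_c(P)$ runs through all linear functions of $(c,f(c))$. By the separation theorem in $\R^3$, \eqref{hull} implies that there is a finitely supported probability on the set in \eqref{hull} under which
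\begin{equation}\label{step}
\E(c,f(c))=(c',f(c')),\qquad\E W\ge W'.
\end{equation}

Now let $U$ be differentiable at $(x,t)$, and let $W_*$ be a limit point of $Z^0(Nx,Nt)$. By Lemma \ref{mono} the joint blow-up at $(Nx,Nt)$ is $(\ell_v,\ell_v+W_*)$. So \eqref{hull} and \eqref{step} also hold with $s'=t$ and $(y',c',W')=(x,v,W_*)$.

Take simple times $t>s_n>\dots>s_1>0$ and iterate \eqref{step}. We obtain a finite Markov chain $(Y_{s_i},V_{s_i},W_{s_i})\in\cW_{s_i}$ such that $(V,f(V))$ is a martingale with mean $(v,f(v))$ and $W_*\le\E W_{s_1}$. Lemma \ref{compare} with $P=0$ and $\sigma_N=0$ gives $W_{s_1}\le\psi(Y_{s_1})+2s_1\|\psi'\|_\infty$. Interpolate $Y$ linearly, keeping it constant before $s_1$. Let the sets $\{s_i\}$ increase to a countable dense set $\mathcal D\subset(0,t)$, and take a weak limit of $(Y,(V_s)_{s\in\mathcal D})$. The martingale property and the closed constraints $V_s\in C(Y_s,s)$ pass to the limit. The limit is thus an element of $\cC$ with $W_*\le\E\psi(Y_0)$.

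This proves the upper bound and shows that $\cC\ne\emptyset$. The lower bound follows by exchanging $h$ and $\tilde h$. \qed

\subsection{Proof of Theorem \ref{general}(b)}
Write $y_N=\lfloor Ny\rfloor$ and $J_N=\Z\cap(N(y-\eps),y_N)$. For $0<\theta\le1$, mark each site of $J_N$ independently with probability $\theta/\sqrt N$. Obtain $\eta^\theta_0$ from $\eta_0$ by adding a particle at each marked site that is not full. Let $h^\theta_0(i)$ be $h_0(i)$ plus the number of particles added at sites up to $i$, and put
$$\Phi_N(\theta)=N^{-1/2}\,\E\left[h^\theta_{Nt}(\lfloor Nx\rfloor)-h_{Nt}(\lfloor Nx\rfloor)\right].$$
The initial fluctuations of $(h,h^\theta)$ converge in law to $(B,B+\theta Q)$. Here $B$ is continuous, and $Q$ is the primitive, vanishing at $-\infty$, of $\one_{(y-\eps,y)}(z)\,(1-\nu_{u_0(z)}(K))$. Write $Q_\infty=Q(\infty)>0$. Use Skorokhod's representation and part (a). The height difference is at most the number of marks, which gives uniform integrability. Therefore
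\begin{equation}\label{cloud}
\limsup_N\Phi_N(\theta)\le\theta\sup_\cC\E Q(Y_0)\le\theta\,Q_\infty\sup_\cC\P(Y_0\ge y-\eps).
\end{equation}

For a configuration $\eta$ with $\eta(i)<K$, let $\pi_i(\eta)$ be the probability that a second class particle started at $i$ is at a site $\le Nx$ at time $Nt$. This is the mean change in $h_{Nt}(\lfloor Nx\rfloor)$ caused by adding $\one_{[i,\infty)}$ to the initial height. By Lemma \ref{basic}, $\pi_i(\eta)\ge\pi_{y_N}(\eta)$ for $i<y_N$. Let $\eta_0^{\theta,i}$ be $\eta_0^\theta$ with site $i$ left unmarked. Russo's formula gives
$$\Phi_N'(\theta)=\frac1N\sum_{i\in J_N}\E\left[\one\{\eta_0(i)<K\}\,\pi_i(\eta_0^{\theta,i})\right].$$
The laws of $\eta_0^{\theta,i}$ and $\eta_0$ are product measures. Their marginals differ by $O(\theta/\sqrt N)$ at $O(N)$ sites, and at these sites all atoms are bounded below. So their total variation distance is at most $C\theta$. Also, $N^{-1}\sum_{J_N}\one\{\eta_0(i)<K\}\to Q_\infty$ in $L^2$. Hence, uniformly in $\theta$,
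$$\Phi_N'(\theta)\ge Q_\infty\,\E\pi_{y_N}(\eta_0)-C\theta-o(1).$$
Integrate in $\theta$, compare with \eqref{cloud}, and let $N\to\infty$ and then $\theta\to0$. Since $\E\pi_{y_N}(\eta_0)=\P(X_N^y(Nt)\le Nx)$, this proves the upper bound. The lower bound follows in the same way with marks in $(y_N,N(y+\eps))$. \qed

\subsection{Proof of Proposition \ref{unique}}
Take an element of $\cC$. We work in reversed time, with the usual augmentation of the filtration and the right-continuous version of $V$. For $s\in(t_{i-1},t_i]$, the point $(Y_s,s)$ lies in the closure of a region of that strip, and $V_s$ is the value there of the continuous extension of $u$.

At time $t_i$, the conditional mean of $(V,f(V))$ is its previous value. By (R2) there are at most three possible values, and they are affinely independent. This is rule (3).

Inside a strip, $V$ jumps only when $Y$ switches sides on a shock. On compact subintervals of $(t_{i-1},t_i]$ the jump sizes are bounded below, so there are finitely many jumps. It is therefore enough to determine the law of the process up to and including the next jump. Until then, $Y$ stays in the closure of one region.

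Write $V=M+J-A$, where $J$ records the jump, $A$ is its compensator, and $M$ is a continuous martingale. Then $A$ is continuous, and it varies only when $Y$ is on a side of the region. On a shock of speed $\sigma$, the jump of $f(V)$ is $\sigma$ times that of $V$. Since $f(V)$ is a martingale, It\^o's formula gives
\begin{equation}\label{ito}
(\sigma-f'(V))\,dA+\tfrac12f''(V)\,d\langle M\rangle=0.
\end{equation}
The quadratic variation of a continuous semimartingale does not charge its level sets. Applied to $V$ minus a trace, this shows that $d\langle M\rangle=0$ on the sides. Off the sides, \eqref{ito} gives $f''(V)\,d\langle M\rangle=0$, and $f''$ has finitely many zeros. So $M$ is constant. Now \eqref{ito} shows that $dA=0$ on absorbing sides, so no jump starts from such a side. Thus $V$ is constant as long as $Y$ avoids the emitting sides.

Consider an open time interval during which $Y$ avoids the emitting sides, so that $V\equiv c$. Inside the region $Y$ follows a characteristic line, because $u(\cdot,s)=c$ at only finitely many points. Followed backward, this line cannot hit an absorbing side. Nor can $Y$ remain on an absorbing side for an interval of time, since the incoming characteristics would then fill an open set on which $u=c$. So $Y$ follows one characteristic segment inside the region during the whole interval. This is rule (1).

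Suppose that such a segment runs backward from a point $(\gamma(s),s)$ of an emitting side, where $s=t_i$ is allowed. Then $c=u_e(s)$. The ray emitted at a slightly earlier time $r$ enters the area between $\gamma$ and the segment, and this area closes at time $s$. The ray carries the value $u_e(r)$. This differs from $c$ and from the traces at all times after $r$, so the ray can meet neither boundary, a contradiction. Hence, once $Y$ is on an emitting side, it stays there until it jumps or the strip ends. Meanwhile $|dA|=|du_e|$, and the jump has size $|u_o-u_e|$. The jump time thus has the deterministic intensity \eqref{rate}. This is rule (2).

The law of the process is therefore unique. It exists by Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{main}}
Off the shocks, $U$ is differentiable. So \eqref{law} follows from Theorem \ref{general}(b) and Proposition \ref{unique} by letting $\eps\to0$. The finite measure $\int\P(Y_0^{x,t}\in\cdot\,)e^{-x^2}dx$ has countably many atoms. If $y$ is not one of them, \eqref{law} holds for almost every $x$. The light cone gives tightness, and convergence in distribution follows. \qed

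\section{Computing the law of the second class particle}\label{computing}

We now prove Theorem \ref{smooth}. As $f$ is positive, vanishes at both ends and is not concave, $f''$ changes sign at some $v_*$. We may assume that $f''<0$ just below $v_*$ and $f''>0$ just above it. Otherwise, carry out the construction for $-f$ and reflect space. All densities below are close to $v_*$.

For $a>v_*$, let $a^\natural<v_*$ be the point at which the tangent to $f$ passes through $(a,f(a))$. It is a smooth function of $a$ with negative derivative, and $a^\natural\to v_*$ as $a\downarrow v_*$. A jump from $a$ on the left to $c\in[a^\natural,a)$ on the right is admissible, and its chord meets the graph only at the ends. Its speed $\sigma$ satisfies $f'(a)>\sigma\ge f'(c)$, with equality only if $c=a^\natural$.

\subsection{A smooth profile with an emitting shock}
Near $0$, choose $u_0>v_*$ with $f'(u_0(y))=\text{const}-y+y^3$. A single shock $\gamma$ forms at time $1$. Up to some time $s_1>1$, its left and right traces $a(s)$ and $c(s)$ are smooth, with $a'>0>c'$. Keep only the part of $u_0$ absorbed by time $s_1$.

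Continue $a$ and $c$ smoothly up to a time $s_2$, in such a way that $a>v_*$, $a^\natural<c<a$, $c'<0$, the function $a$ has a single critical point, $a'(s_2)<0$ and $c(s_2)<v_*$. Continue $\gamma$ by the Rankine--Hugoniot condition. The characteristic that arrives from the left at time $s$ is at $\gamma(s)-(s-r)f'(a(s))$ at time $r\le s$. The derivative of this position in $s$, and the corresponding derivative on the right, are
$$\sigma-f'(a)-(s-r)f''(a)a'\qquad\text{and}\qquad\sigma-f'(c)-(s-r)f''(c)c'.$$
The first is negative while $a'\ge0$, and the second is positive while $c\ge v_*$. They keep these signs afterwards if $s|a'|$ and $s|c'|$ are small enough, which we arrange by slowing down the later part of the path $(a,c)$. These lines then do not cross, and they define a smooth $u_0$ on an interval.

Extend $u_0$ smoothly to the right with $u_0'<0$, staying close to $v_*$. Extend it to the left with $u_0'>0$ and with a limit $a_\infty>v_*$ such that $a_\infty^\natural>c(s_2)$. Both extensions generate rarefaction waves, which are classical for all time.

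After $s_2$ the shock moves between these two waves, and $a$ and $c$ decrease as long as $c>a^\natural$. This cannot last forever, because every characteristic on the left would be absorbed and $a$ would tend to $a_\infty$. Let $s_3$ be the first time that $c=a^\natural$. For $s>s_3$ define $\gamma$ by $\gamma'=f'(a^\natural)$, where $a(s)$ is the value of the left wave at $\gamma(s)$, and put $c=a^\natural$. Then $a$ decreases, $c$ increases and $\gamma'$ decreases, all strictly. The forward tangent rays of $\gamma$ are disjoint. They fill the gap between $\gamma$ and the characteristic that grazes it at time $s_3$. Give each ray the value of $c$ at its starting point.

The resulting function is a weak solution whose only discontinuity is an admissible shock, so it is the entropy solution. For every $t>s_3$ it is regular on $[0,t]$, with the subdivision $0<1<s_3<t$. The right side of $\gamma$ is emitting after time $s_3$.

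\subsection{The limit law}
Let $y$ be the starting point of the characteristic absorbed from the left at a time $s_y\in(s_3,t)$. These points form an interval. For $r\in[s_3,t]$, the ray emitted at time $r$ reaches
$$x(r)=\gamma(r)+(t-r)\gamma'(r)$$
at time $t$. The function $x(r)$ decreases smoothly to $\gamma(t)$, with nonzero derivative for $r<t$.

The path $Y$ from $(x(r),t)$ runs back along the ray and then along the shock. It ends to the left of $y$ exactly when it switches sides at a time in $(s_y,r)$, and it ends at $y$ with probability zero. Paths from $x<\gamma(t)$ end to the left of $y$, and paths from $x>x(s_y)$ end to its right. By Theorem \ref{main}, $X_N^y(Nt)/N$ converges in distribution to a random variable $X$ with values in $[\gamma(t),x(s_y)]$ and
\begin{equation}\label{explicit}
\P\left(X\le x(r)\right)=\exp\left(-\int_{s_y}^r\frac{c'(s)}{a(s)-c(s)}\,ds\right),\qquad s_y\le r\le t.
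\end{equation}
Taking $r=t$ shows that the particle is at the shock with a probability strictly between $0$ and $1$. The rest of the law is absolutely continuous. This proves Theorem \ref{smooth}.

\section{Final comments}

The exceptional starting points in Theorem \ref{main} cannot be dispensed with. They include the tip of an initial rarefaction fan, where $Y_0$ has an atom and the law depends on the microscopic configuration \cite{CP}. The randomness in Theorem \ref{smooth} is of a different kind. It appears at a positive macroscopic time, for a whole interval of starting points, and its law is determined by the entropy solution alone.

Some questions are left open. We have identified the law at each fixed time, but not the joint law at several times. The two martingales say nothing about the speed of $Y$ in an open set where $u$ is constant, which is why (R1) excludes such sets. We have not proved that (R1)--(R3) hold for generic data, and without them we have only the bounds of Theorem \ref{general}. Finally, total asymmetry is used in \eqref{bern} and in Lemma \ref{conc}, and these estimates are the main obstacle to allowing jumps in both directions.

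\begin{thebibliography}{99}
\bibitem{ACG} A. Aggarwal, I. Corwin and P. Ghosal. The ASEP speed process. \emph{Adv. Math.} 422 (2023).
\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.
\bibitem{BGRS} C. Bahadoran, H. Guiol, K. Ravishankar and E. Saada. Euler hydrodynamics of one-dimensional attractive particle systems. \emph{Ann. Probab.} 34 (2006). Also: Strong hydrodynamic limit for attractive particle systems on $\Z$. \emph{Electron. J. Probab.} 15 (2010).
\bibitem{BN} M. Bal\'azs and A. L. Nagy. How to initialize a second class particle? \emph{Ann. Probab.} 45 (2017).
\bibitem{BNTT} M. Bal\'azs, A. L. Nagy, B. T\'oth and I. T\'oth. Coexistence of shocks and rarefaction fans: complex phase diagram of a simple hyperbolic particle system. \emph{J. Stat. Phys.} 165 (2016).
\bibitem{BKS} I. Benjamini, G. Kalai and O. Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.} 31 (2003).
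\bibitem{BD} A. Bufetov and A. Dordzhiev. Second-class particle in ASEP. Rarefaction fan. arXiv:2611.23191 (2026).
\bibitem{CP} E. Cator and L. P. R. Pimentel. Busemann functions and the speed of a second class particle in the rarefaction fan. \emph{Ann. Probab.} 41 (2013).
\bibitem{Co} C. Cocozza-Thivent. Processus des misanthropes. \emph{Z. Wahrsch. Verw. Gebiete} 70 (1985).
\bibitem{CL} D. Cordero-Erausquin and M. Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. \emph{Lecture Notes in Math.} 2050 (2012); arXiv:1105.4533.
\bibitem{Da} C. M. Dafermos. Regularity and large time behaviour of solutions of a conservation law without convexity. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 99 (1985).
\bibitem{Ev} L. C. Evans. Adjoint and compensated compactness methods for Hamilton--Jacobi PDE. \emph{Arch. Ration. Mech. Anal.} 197 (2010).
\bibitem{Fe} P. A. Ferrari. Shock fluctuations in asymmetric simple exclusion. \emph{Probab. Theory Related Fields} 91 (1992).
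\bibitem{FK} P. A. Ferrari and C. Kipnis. Second class particles in the rarefaction fan. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 31 (1995).
\bibitem{Re91} F. Rezakhanlou. Hydrodynamic limit for attractive particle systems on $\Z^d$. \emph{Comm. Math. Phys.} 140 (1991).
\bibitem{Re95} F. Rezakhanlou. Microscopic structure of shocks in one conservation laws. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 12 (1995).
\bibitem{Re02} F. Rezakhanlou. A central limit theorem for the asymmetric simple exclusion process. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 38 (2002).
\bibitem{Se01} T. Sepp\"al\"ainen. Second class particles as microscopic characteristics in totally asymmetric nearest-neighbor $K$-exclusion processes. \emph{Trans. Amer. Math. Soc.} 353 (2001).
\bibitem{Se02} T. Sepp\"al\"ainen. Diffusive fluctuations for one-dimensional totally asymmetric interacting random dynamics. \emph{Comm. Math. Phys.} 229 (2002).
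\end{thebibliography}

\end{document}
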